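\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Pe}{\mathsf{P}}
\newcommand{\sfd}{\mathsf d}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Local isoperimetric inequalities with optimal error]{Almost euclidean isoperimetric inequalities with optimal error under local Ricci curvature lower bounds}
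\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a unit ball in an $N$-dimensional Riemannian manifold has Ricci curvature bounded below and misses a fraction $\eta$ of the maximal volume. We prove that, for small $\eta$, the concentric ball of any given radius $\delta<1$ satisfies the isoperimetric inequality of the model space up to an explicit loss linear in $\eta$. This removes both the smallness of $\delta$ and the error of order $\delta$ from a theorem of Cavalletti and Mondino. For non-negative Ricci curvature the coefficient of $\eta$ is asymptotically $(1-\delta)^{-N}$, which is optimal for $N=2$ and optimal up to a dimensional factor for every $N$. In dimensions two and three this coefficient is valid with no smallness assumption.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N\geq 2$ and $K<(N-1)\pi^{2}$. Write $\M$ for the simply connected $N$-dimensional space form with Ricci curvature $K$; the bound on $K$ says that its diameter $R_K$ exceeds $1$. Let $V(r)$ and $A(r)$ be the volume and the boundary area of a ball of radius $r$ in $\M$. The isoperimetric profile $\cI_K$ of $\M$ is given by $\cI_K(V(r))=A(r)$, and is extended by zero beyond the total volume when $K>0$.

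We denote volume by $|\cdot|$ and perimeter by $\Pe$. We study smooth $N$-dimensional Riemannian manifolds $(M,g)$, possibly incomplete, with a point $\bar x$ such that
\begin{equation}\label{eq:H}
B_1(\bar x)\Subset M,\qquad \Ric_g\geq Kg\ \text{ on } B_1(\bar x),\qquad |B_1(\bar x)|\geq(1-\eta)V(1).
\end{equation}
Our main result bounds the isoperimetric loss in $B_\delta(\bar x)$ by an explicit multiple of $\eta$.

\begin{theorem}\label{thm:Main}
Given $N,K$ as above, $\delta_0\in(0,1)$ and $\lambda>1$, there is $\kappa>0$ with the following property. Let $(M,g,\bar x)$ satisfy \eqref{eq:H} for some $\eta\in[0,1)$, let $\delta\in(0,\delta_0]$, and assume that $\min\{\eta,\delta\}\leq\kappa$ and
$$
\theta:=1-\lambda\,\eta\,\frac{V(1)}{V(1-\delta)}>0 .
$$
Then every set of finite perimeter $E\subset B_\delta(\bar x)$ satisfies
\begin{equation}\label{eq:Main}
\Pe(E)\geq\theta\,\cI_K\big(|E|/\theta\big).
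\end{equation}
The constant $\kappa$ can be chosen locally uniformly in $K$.
\end{theorem}

For $K=0$, with $\omega_N$ the volume of the euclidean unit ball, the conclusion reads
$$
\Pe(E)\geq N\omega_N^{1/N}\Big(1-\frac{\lambda\,\eta}{(1-\delta)^N}\Big)^{1/N}|E|^{\frac{N-1}{N}}.
$$

Cavalletti and Mondino \cite[Theorem 1.1]{CM}, motivated by Perelman's pseudolocality theorem \cite{Pe}, considered \eqref{eq:H} with the curvature bound relaxed to $K-\ve$. For small $\delta,\eta,\ve$ they obtained the euclidean isoperimetric inequality in $B_\delta(\bar x)$ up to the factor $1-C_{K,N}(\delta+\eta+\ve)$. In their setting Theorem \ref{thm:Main} gives the following.

\begin{corollary}\label{cor:CM}
For every $\delta_0\in(0,1)$ there is $C=C(K,N,\delta_0)$ with the following property. Let $\eta,\ve\geq0$, and assume \eqref{eq:H} with the curvature bound replaced by $\Ric_g\geq(K-\ve)g$. Then every set of finite perimeter $E\subset B_{\delta_0}(\bar x)$ satisfies
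\begin{align}
\Pe(E)&\geq\big(1-C(\eta+\ve)\big)\,\cI_K(|E|),\label{eq:Cor1}\\
\Pe(E)&\geq N\omega_N^{1/N}\Big(1-C\big(\eta+\ve+K_+|E|^{2/N}\big)\Big)|E|^{\frac{N-1}{N}}.\label{eq:Cor2}
\end{align}
\end{corollary}

Thus every radius below $1$ is allowed. The error $\delta$ disappears for $K\leq0$. For $K>0$ it becomes $|E|^{2/N}\leq C\delta^2$, a loss already present on the round sphere. The values $K\geq(N-1)\pi^2$, which are allowed in \cite{CM}, reduce to ours by passing to a smaller ball with the Bishop--Gromov inequality and rescaling.

In low dimension no smallness is needed.

\begin{theorem}\label{thm:Low}
Let $N\in\{2,3\}$ and $K\leq0$. Assume \eqref{eq:H}, let $\delta\in(0,1)$, and suppose that $\theta:=1-\eta V(1)/V(1-\delta)$ is positive. Then \eqref{eq:Main} holds for every set of finite perimeter $E\subset B_\delta(\bar x)$.
\end{theorem}

To discuss optimality take $K=0$. Let $\theta_N(\delta,\eta)$ be the infimum of
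$$
\theta(E):=\frac{\Pe(E)^N}{N^N\omega_N|E|^{N-1}}
$$
over all manifolds satisfying \eqref{eq:H} and all $E\subset B_\delta(\bar x)$ of positive volume, and put
$$
C_N(\delta):=\limsup_{\eta\downarrow0}\frac{1-\theta_N(\delta,\eta)}{\eta}.
$$

\begin{proposition}\label{prop:Sharp}
There is $c_N>0$ such that, for all $\delta\in(0,1)$,
$$
\max\big\{1,\ c_N(1-\delta)^{-N}\big\}\leq C_N(\delta)\leq(1-\delta)^{-N}.
$$
Moreover $C_2(\delta)=(1-\delta)^{-2}$.
\end{proposition}

\begin{remark}
\begin{itemize}
\item On complete manifolds with $\Ric_g\geq0$, inequality \eqref{eq:Main} holds with $\theta$ equal to the asymptotic volume ratio. This is due to Agostiniani--Fogagnolo--Mazzieri \cite{AFM} for $N=3$ and to Brendle \cite{Br} in general, and it was extended to $\mathsf{CD}(0,N)$ spaces by Balogh--Krist\'aly \cite{BK}. The Riemannian inequality is the limit $\delta\to0$, $\lambda\to1$ of Theorem \ref{thm:Main}.
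\item Nobili--Violo \cite[Theorem 3.9]{NV} proved a local inequality in $\mathsf{CD}(K,N)$ spaces which needs neither non-branching nor almost maximal volume. Its error is still of first order in $\delta$. Antonelli--Pasqualetto--Pozzetta--Semola \cite{APPS} determined the isoperimetric constant in the limit of small volumes, under global assumptions.
\item For $K=0$, Xu \cite[Lemma 2.1]{Xu} recently showed that balls of radius at most $1-\delta$ centered in $B_\delta(\bar x)$ have volume ratio at least $1-\eta(1-\delta)^{-N}$. We use his lemma, and our theorems say that the same constant governs the isoperimetry of arbitrary sets. Combining it directly with \cite{CM} or \cite{NV} leaves an error proportional to the diameter of $E$.
\end{itemize}
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm:Low} holds for $N\geq4$. The threshold $\kappa$ in Theorem \ref{thm:Main} comes from a compactness argument and is not explicit. Our proofs are Riemannian, and we make no claim about the metric measure spaces also treated in \cite{CM}.
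\end{remark}

\subsection*{Outline of the strategy and organization of the paper}
If \eqref{eq:Main} fails, a penalized isoperimetric problem produces a counterexample $E$ whose mean curvature is at most that of a model sphere of some radius $\rho$. This step follows Gromov \cite[Appendix C]{Gr} and Kleiner \cite{Kl}. The neighbourhoods of $E$ then have too little volume, and one would like to contradict this by finding a large ball inside them. The difficulty is that $E$ is only known to be qualitatively close to a ball, whereas we can only afford errors much smaller than $1-\theta$.

To gain precision we compare $s=\rho+\sfd(E,\cdot)$ with the distance $r$ from a point. Both satisfy the same Laplacian comparison, and $\nabla(r+s)$ is exactly orthogonal to $\nabla(r-s)$. It follows that $r-s$ behaves like a first spherical harmonic, which can be removed by choosing the point well. This is in the spirit of Fuglede \cite{Fu} and Cicalese--Leonardi \cite{CL}, although here $\partial E$ need not be a graph over a sphere. In dimension three an explicit solution of a wave equation in the variables $(r,s)$ replaces compactness. In dimension two the classical Gauss--Bonnet method of Fiala \cite{Fi} suffices.

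Section \ref{S:Prel} collects facts about balls. Section \ref{S:Crit} constructs $E$ and compares $r$ with $s$. The results stated above are proved in Section \ref{S:Proof}.

\section{Preliminaries}\label{S:Prel}

We may assume that $M$ is connected. Multiplying $g$ by a large conformal factor outside a neighbourhood of $\overline{B_1(\bar x)}$, we may also assume that it is complete. The curvature bound is used only in $B_1(\bar x)$. Integrals with no measure indicated are taken with respect to volume.

\subsection{The model functions}
Put $k=K/(N-1)$. Let $\sn$ solve $\sn''+k\sn=0$ with $\sn(0)=0$, $\sn'(0)=1$, and let $\ct=\sn'/\sn$. On $(0,R_K)$ we have
$$
A=V'=N\omega_N\sn^{N-1},\qquad H:=A'/A=(N-1)\ct,\qquad H'=-(N-1)\sn^{-2}.
$$
Since $\cI_K'(V(r))=H(r)$ decreases, $\cI_K(v)/v$ is non-increasing. Hence the right hand side of \eqref{eq:Main} is non-decreasing in $\theta$. For $0<\tau\leq a<c<R_K$, log-concavity of $A$ gives $A(\tau)A(c)/A(a)\leq A(\tau+c-a)$. Integrating over $\tau\in(0,a)$ we get
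\begin{equation}\label{eq:logconc}
V(c)-\frac{A(c)}{A(a)}V(a)\geq V(c-a).
\end{equation}

\subsection{The distance from a point}
Assume \eqref{eq:H}. Call a ball $B_T(y)$ \emph{admissible} if $\sfd(\bar x,y)+T\leq1$, and define its deficit by $D(y,T):=V(T)-|B_T(y)|$. Let $r=\sfd(y,\cdot)$, and let $d\xi$ be the uniform probability on the unit sphere of $T_yM$.

In polar coordinates the volume measure of $B_T(y)$ is $j(\xi,\tau)A(\tau)\,d\tau\,d\xi$, where $j=0$ from the cut time on. By Bishop's comparison $j(\xi,\cdot)$ is non-increasing, and $j(\xi,0)=1$. Let $\nu_r\geq0$ be the image of the measure $(-d_\tau j)\,d\xi$ under $(\xi,\tau)\mapsto\exp_y(\tau\xi)$. Integration by parts along the rays gives
\begin{equation}\label{eq:IBPr}
\int\frac{\langle\nabla\f,\nabla r\rangle}{A(r)}=\int\f\,d\nu_r-\f(y)
\end{equation}
for every Lipschitz $\f$ with compact support in $B_T(y)$. By Fubini's theorem, for $\tau<T$,
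\begin{gather}
D(y,T)=\int_{B_T(y)}\big(V(T)-V(r)\big)\,d\nu_r,\label{eq:Dnu}\\
\nu_r(\{r\leq\tau\})=\int\big(1-j(\xi,\tau)\big)\,d\xi\leq\frac{D(y,T)}{V(T)-V(\tau)}.\label{eq:massr}
\end{gather}

For $K=0$ the next statement is \cite[Lemma 2.1]{Xu}. The same proof works for all $K$, and we include it.

\begin{lemma}\label{lem:center}
Every admissible ball satisfies $D(y,T)\leq\eta V(1)$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,d]\to M$ be a unit speed minimizing geodesic from $\bar x$ to $y$. Let $w$ be smooth, non-increasing and zero near $[1,\infty)$. The function
$$
\mathcal D(t):=\int_0^{1} w(\tau+t)A(\tau)\,d\tau-\int_M w\big(\sfd(\gamma_t,\cdot)+t\big)
$$
is Lipschitz. We differentiate it with the first variation formula, which applies off the cut locus of $\gamma_t$, and pass to polar coordinates at $\gamma_t$. Since $\int\xi\,d\xi=0$,
$$
\mathcal D'(t)=\iint w'(\tau+t)\big(1-\langle\dot\gamma_t,\xi\rangle\big)\big(1-j(\xi,\tau)\big)A(\tau)\,d\tau\,d\xi\leq0 .
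$$
Letting $w\uparrow\mathbf 1_{(-\infty,1)}$ gives $D(y,1-d)\leq D(\bar x,1)\leq\eta V(1)$. Finally $D(y,\cdot)$ is non-decreasing, because $j\leq1$.
\end{proof}

\subsection{Balls of almost maximal volume}\label{Ss:conv}
We use two results of Cheeger--Colding theory. The first is almost rigidity of Bishop's inequality together with volume convergence \cite{Co,CC1,CC2}. The second follows from the first and the Reifenberg theorem \cite[Appendix 1]{CC2}; one can take for $h$ the inverse of the chart of \cite[Theorem 7.10]{CJN}. Both are local, in that they use the curvature bound only on the ball in question.

\begin{theorem}\label{thm:CC}
There is $L=L(N)>1$ such that the following holds for relatively compact balls in $N$-dimensional manifolds.
\begin{enumerate}
\item Suppose that $\Ric\geq K_i\to K$ on $B_T(z_i)$, where $T\leq1$, and that $|B_T(z_i)|\to V(T)$. Then $B_{T/L}(z_i)$ converges in the measured Gromov--Hausdorff sense to a ball of radius $T/L$ in $\M$.
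\item For every $\alpha>0$ there is $\alpha'>0$ with the following property. If $\Ric\geq-\alpha'$ on $B_L(z)$ and $|B_L(z)|\geq(1-\alpha')\omega_NL^N$, then there is a continuous map $h$ from the closed unit ball of $\R^N$ to the manifold with $h(0)=z$ and $\big|\sfd(h(e),h(e'))-|e-e'|\big|\leq\alpha$ for all $e,e'$.
\end{enumerate}
\end{theorem}

To disregard paths which leave $B_1(\bar x)$, we equip this ball with the metric
$$
\hat\sfd(z,z'):=\min\big\{\sfd(z,z'),\ 2-\sfd(\bar x,z)-\sfd(\bar x,z')\big\}.
$$
It agrees with $\sfd(z,z')$ whenever one of the two is less than $1-\sfd(\bar x,z)$. This covers all the distances that we shall pass to the limit.

For the rest of this section $(M_i,g_i,\bar x_i)$ satisfies \eqref{eq:H} with constants $K_i\to K$ and $\eta_i\to0$.

\begin{lemma}\label{lem:conv}
With the metrics $\hat\sfd$, a subsequence of $B_1(\bar x_i)$ converges in the pointed measured Gromov--Hausdorff sense to a unit ball $B_1(\bar o)\subset\M$.
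\end{lemma}

\begin{proof}
By Lemma \ref{lem:center} the deficits of all admissible balls tend to zero. The shell $B_1(\bar x_i)\setminus B_R(\bar x_i)$ has $\hat\sfd$-diameter at most $2(1-R)$. A packing argument therefore yields a convergent subsequence. Let $X$ be the open unit ball of the limit.

By Theorem \ref{thm:CC}(1), $X$ is a manifold of constant curvature $k$, and the limit measure is its volume. Pairs with $\sfd(z,z')<2-\sfd(\bar x_i,z)-\sfd(\bar x_i,z')$ are joined by minimizing geodesics inside $B_1(\bar x_i)$, so the limit metric is the truncation of the Riemannian distance of $X$. Closed balls of radius less than $1$ about the base point are compact. Hence the exponential map defines a local isometry from $B_1(\bar o)$ onto $X$. It is injective because $|X|=V(1)$.
\end{proof}

We denote by $f_i:B_1(\bar x_i)\to B_1(\bar o)$ Borel approximations realizing this convergence. We also need the following standard form of Rellich's theorem, which we prove in our local setting.

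\begin{lemma}\label{lem:Rellich}
Let $U\Subset B_1(\bar o)$ and $U_i\subset M_i$ be open, with $f_i^{-1}(W)\subset U_i$ for every $W\Subset U$ and large $i$. Let $w_i$ be Lipschitz functions with $\int_{U_i}(w_i^2+|\nabla w_i|^2)\leq C$. Along a subsequence there is $w\in W^{1,2}(U)$ such that, for all $\f\in C_c(U)$,
$$
\int(\f\circ f_i)\,w_i\to\int\f w,\qquad\int(\f\circ f_i)\,w_i^2\to\int\f w^2,\qquad\int_U|\nabla w|^2\leq\liminf_i\int_{U_i}|\nabla w_i|^2 .
$$
\end{lemma}

\begin{proof}
The first limit defines $w\in L^2(U)$ along a subsequence. Fix an open set $W\Subset U$ and a small $\ell>0$. Put $W_i=f_i^{-1}(W)$ and $c_\ell=\frac1N\int_0^\ell\tau^2A(\tau)\,d\tau$. Along a unit speed geodesic $\gamma$ we have $|w_i(\gamma_\tau)-w_i(\gamma_0)|^2\leq\tau\int_0^\tau|(w_i\circ\gamma)'|^2$. Polar coordinates, the bound $j\leq1$ and the invariance of the Liouville measure then give
\begin{equation}\label{eq:KS}
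\int_{W_i}\int_{B_\ell(z)}|w_i(z)-w_i(z')|^2\,dz'\,dz\leq(c_\ell+o(1))\int_{U_i}|\nabla w_i|^2 .
\end{equation}
Let $w_i^\ell$ and $w^\ell$ denote averages over balls of radius $\ell$. By \eqref{eq:KS}, $\|w_i-w_i^\ell\|_{L^2(W_i)}\leq C\ell$ for large $i$. By weak convergence, $w_i^\ell-w^\ell\circ f_i\to0$ uniformly on $W_i$. Also $w^\ell\to w$ in $L^2(W)$ as $\ell\to0$. These facts give the second limit, and allow us to let $i\to\infty$ in \eqref{eq:KS}. We then divide by $c_\ell$, let $\ell\to0$ using the characterization of $W^{1,2}$ by difference quotients \cite[Section 1.6]{KS}, and let $W\uparrow U$.
\end{proof}

\section{The distance from a critical set}\label{S:Crit}

\subsection{A penalized isoperimetric problem}
Throughout this subsection we assume \eqref{eq:H} and $\theta\in(0,1]$.

\begin{definition}
A compact set $E\subset M$ is \emph{$\theta$-critical with radius} $\rho\in(0,R_K)$ if
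$$
|E|=\theta V(\rho),\qquad\Pe(E)<\theta A(\rho),
$$
and there is a relatively open smooth part $\Sigma$ of $\partial E$, of area $\Pe(E)$, with two properties. Its mean curvature with respect to the outer normal is at most $H(\rho)$, and it contains every point of $E$ which is nearest to some point of $M\setminus E$.
\end{definition}

\begin{proposition}\label{prop:crit}
Suppose that \eqref{eq:Main} fails for some $E_0\subset B_\delta(\bar x)$. Then, for every $\delta'\in(\delta,1)$, the ball $B_{\delta'}(\bar x)$ contains a $\theta$-critical set. If $N=2$ this set has smooth boundary.
\end{proposition}

\begin{proof}
Write $I(v)=\theta\cI_K(v/\theta)$. Choose a smooth open set $\Omega$ with $\overline{B_\delta(\bar x)}\subset\Omega\Subset B_{\delta'}(\bar x)$. Choose a smooth $\zeta\geq0$ which vanishes on $B_\delta(\bar x)$ and equals a large constant $\Lambda$ outside $\Omega$. By the direct method the functional
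$$
\mathcal F(F):=\Pe(F)+\int_F\zeta-I(|F|)
$$
has a minimizer $E$ among the subsets of $B_{\delta'}(\bar x)$. Since $\mathcal F(E)\leq\mathcal F(E_0)<0$, we have $\Pe(E)<I(|E|)$. Moreover $|E|\geq v_0$ for some $v_0>0$ independent of $\Lambda$. In particular $|E|=\theta V(\rho)$ for some $\rho\in(0,R_K)$, and $\Pe(E)<\theta A(\rho)$.

Let $Y$ be a compactly supported smooth extension of the outer normal of $\Omega$, with $|Y|\leq1$. The divergence theorem on $E\setminus\Omega$ gives $\Pe(E\cap\Omega)\leq\Pe(E)+\|{\rm div}\,Y\|_\infty|E\setminus\Omega|$. As $I(v)/v$ is non-increasing,
$$
\mathcal F(E\cap\Omega)-\mathcal F(E)\leq\big(\|{\rm div}\,Y\|_\infty+I(v_0)/v_0-\Lambda\big)\,|E\setminus\Omega| .
$$
For large $\Lambda$ we conclude that $|E\setminus\Omega|=0$, so the constraint $E\subset B_{\delta'}(\bar x)$ is inactive.

It follows that $\Pe(E)\leq\Pe(F)+C|E\triangle F|$ whenever $E\triangle F$ lies in a small ball centered on $\partial E$. By the regularity theory of such almost minimizers (see \cite[Part III]{Ma} and \cite{Mo}), $E$ has a compact representative whose boundary is a $C^{1,\alpha}$ hypersurface $\Sigma$ outside a closed set of dimension at most $N-8$. Moreover $\Sigma$ contains every boundary point at which a tangent cone lies in a half-space, and hence every point nearest to an exterior point. The first variation formula shows that $\Sigma$ has mean curvature $I'(|E|)-\zeta\leq H(\rho)$, and $\Sigma$ is smooth by elliptic regularity.
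\end{proof}

Let now $E\subset B_\delta(\bar x)$ be $\theta$-critical with radius $\rho$, and set
$$
s:=\rho+\sfd(E,\cdot),\qquad\cO:=\{\sfd(\bar x,\cdot)+\sfd(E,\cdot)<2-\delta\}\cap\{s<R_K\}.
$$
Since $\sfd(\bar x,\cdot)\leq\delta+\sfd(E,\cdot)$, we have $\{s<S\}\subset\cO\subset B_1(\bar x)$, where $S:=\min\{\rho+1-\delta,R_K\}$. Both functions defining $\cO$ are non-decreasing along minimizing geodesics issuing from $E$. So such a geodesic lies in $\cO$ if its endpoint does.

For $p\in\Sigma$ parametrize the outer normal geodesic $\gamma_p$ by $\tau\geq\rho$, with $\gamma_p(\rho)=p$. Write the Jacobian of $(p,\tau)\mapsto\gamma_p(\tau)$ as $j_E(p,\tau)A(\tau)/A(\rho)$. We set $j_E=0$ from the first time at which $\gamma_p$ stops minimizing the distance from $E$ or leaves $\cO$. Before that time the $(N-1)$-th root $J$ of the Jacobian satisfies
$$
J''+kJ\leq0,\qquad J(\rho)=1,\qquad J'(\rho)\leq\ct(\rho).
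$$
Hence $J/\sn$ and $j_E(p,\cdot)$ are non-increasing; this is the Heintze--Karcher comparison \cite{HK}. Let $\nu_s\geq0$ be the image of $A(\rho)^{-1}(-d_\tau j_E)\,d\mathcal H^{N-1}(p)$. As in \eqref{eq:IBPr},
\begin{equation}\label{eq:IBPs}
\int_{M\setminus E}\frac{\langle\nabla\f,\nabla s\rangle}{A(s)}=\int\f\,d\nu_s-\frac1{A(\rho)}\int_\Sigma\f\,d\mathcal H^{N-1}
\end{equation}
for every Lipschitz $\f$ with compact support in $\cO$.

Put $m=\theta$ on $(0,\rho)$ and $m(\tau)=A(\rho)^{-1}\int_\Sigma j_E(\cdot,\tau)\,d\mathcal H^{N-1}$ on $[\rho,S)$. This function is non-increasing because $\Pe(E)<\theta A(\rho)$. For $\tau\in(\rho,S]$ we have $|\{s<\tau\}|=\int_0^\tau mA$. Therefore
\begin{equation}\label{eq:psi}
\psi(\tau):=1-\frac{|\{s<\tau\}|}{V(\tau)}\quad\text{is non-decreasing on $(\rho,S]$, and}\quad\psi\geq1-\theta .
\end{equation}
Furthermore, for $\rho<\tau<c\leq S$,
\begin{equation}\label{eq:masss}
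\nu_s(\{s\leq\tau\})\leq1-m(\tau)\leq\frac{\psi(c)V(c)}{V(c)-V(\tau)} .
\end{equation}

\subsection{Comparison with the distance from a point}\label{Ss:comp}
Let $(M_i,g_i,\bar x_i)$ satisfy \eqref{eq:H} with constants $K_i\to K$ and $\eta_i$. Let $E_i\subset B_{\delta_i}(\bar x_i)$ be $\theta_i$-critical with radius $\rho_i$. We assume that
$$
\delta_i\to\delta\in[0,1),\qquad0<1-\theta_i\to0,\qquad\eta_i\leq C(1-\theta_i).
$$
We pass to subsequences freely and often omit the index $i$ on functions. Constants $C$ do not depend on $i$. On $M_i$ the model functions are those of $K_i$, which converge smoothly to those of $K$.

By Bishop's inequality $\theta_iV(\rho_i)\leq V(\delta_i)$, so we may assume that $\rho_i\to\rho\in[0,\delta]$.

\begin{lemma}\label{lem:ball}
The sets $E_i$ converge in the Hausdorff sense to a closed ball of radius $\rho$ in $\M$ (a point if $\rho=0$). Its center $o$ satisfies $\sfd(\bar o,o)\leq\delta-\rho$.
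\end{lemma}

\begin{proof}
Let $F$ be a Hausdorff limit, and let $F^\tau$ be its open $\tau$-neighbourhood. Lemma \ref{lem:conv} and \eqref{eq:psi} give $|F|\geq V(\rho)$, and $|F^\tau|\leq V(\rho+\tau)$ for $0<\tau<1-\delta$. If $\rho>0$, then $|F|=V(\rho)$ and $\Pe(F)\leq A(\rho)$. By the equality case of the isoperimetric inequality in $\M$, the closed set $F$ contains a closed ball of radius $\rho$. This is trivially true for $\rho=0$ as well. The bound on $|F^\tau|$ for small $\tau$ shows that $F$ has no other points. The last claim holds because $F$ lies within distance $\delta<R_K$ of $\bar o$.
\end{proof}

Fix radii
$$
\rho<a<b<c<c'<\rho+1-\delta,\qquad\text{and put}\qquad\beta_i:=\psi_i(c)\geq1-\theta_i .
$$
Given points $y_i\to o$, write $r=\sfd(y_i,\cdot)$. By Lemma \ref{lem:ball}, the balls about $y_i$ of some fixed radius larger than $c'$ are admissible for large $i$, and
\begin{equation}\label{eq:unif}
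\ve_i:=\sup_{\{\min\{r,s\}\leq c'\}}\big|s-\max\{\rho,r\}\big|\to0 .
\end{equation}
By Lemma \ref{lem:center}, \eqref{eq:massr} and \eqref{eq:masss},
\begin{equation}\label{eq:mass}
\nu_r(\{r\leq c'\})+\nu_s\big(\{s\leq\tfrac{b+c}2\}\big)\leq C\beta_i .
\end{equation}
Define
$$
u:=\frac{r+s}2,\qquad v:=r-s,\qquad U_i:=\{a<u<b\}.
$$
For large $i$ we have $|v|\leq\ve_i$ on $U_i$. The main estimate of the paper improves this in $L^2$.

\begin{proposition}\label{prop:L2}
The points $y_i\to o$ can be chosen so that $\int_{U_i}v^2=o(\beta_i)$.
\end{proposition}

\begin{proof}
Let $(\tau,\xi)$ be polar coordinates of $\M$ at $o$, with $\xi\in T_o\M=\R^N$, and let $U=\{a<\tau<b\}$. Fix a non-zero function $\zeta\geq0$ in $C_c((a,b))$ and put $Z=\zeta(\tau)\xi$. Then
\begin{equation}\label{eq:c0}
\int\langle e,\xi\rangle Z=c_0e\quad\text{for all }e\in\R^N,\qquad\text{with }c_0>0 .
\end{equation}

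{\bf Step 1.} Choice of the center.\\
We claim that there are $y_i\to o$ at which the continuous map
$$
\Psi_i(y):=\int\big(\sfd(y,\cdot)-s\big)\,Z\circ f_i\in\R^N
$$
vanishes. Take $o_i\to o$. On a ball of fixed small radius about $o_i$ we have $\Psi_i-\Psi\circ f_i\to0$ uniformly, where $\Psi(p):=\int(\sfd(p,\cdot)-\tau)Z$. By \eqref{eq:c0}, $\Psi(\exp_oe)=-c_0e+O(|e|^2)$.

Fix a small $\alpha=\alpha(N)>0$. For small $\ell$ and then large $i$, Lemma \ref{lem:center} allows us to apply Theorem \ref{thm:CC}(2) at $o_i$ at scale $\ell$. We obtain a continuous map $h_i:\{|e|\leq\ell\}\to M_i$ with $h_i(0)=o_i$. The map $\exp_o^{-1}\circ f_i\circ h_i$ distorts distances, and moves the origin, by at most $2\alpha\ell$. As $\alpha$ is small, it lies within $\ell/4$ of an orthogonal map $O_i$. Consequently
$$
\langle O_i^{-1}\Psi_i(h_i(e)),e\rangle<0\qquad\text{for }|e|=\ell .
$$
By Brouwer's theorem $\Psi_i$ has a zero in $B_{2\ell}(o_i)$. Letting $\ell\to0$ slowly proves the claim.

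\smallskip
{\bf Step 2.} Three integral identities.\\
With this choice of $y_i$, suppose that $\sigma_i^2:=\int_{U_i}v^2\geq\beta_i/C$ along a subsequence. Note that $\sigma_i\to0$, and put $w_i=v/\sigma_i$. Since $|\nabla r|=|\nabla s|=1$ almost everywhere in $U_i$,
\begin{equation}\label{eq:orth}
\langle\nabla u,\nabla v\rangle=0,\qquad|\nabla u|^2=1-\tfrac14|\nabla v|^2 .
\end{equation}
Let $\f$ be Lipschitz and zero outside $U_i$. Apply \eqref{eq:IBPr} to $A(r)\f$ and \eqref{eq:IBPs} to $A(s)\f$. Subtracting and adding the results, and using \eqref{eq:mass}, we get
\begin{align}
\Big|\int\langle\nabla\f,\nabla v\rangle-q_iv\f\Big|&\leq C\beta_i\|\f\|_\infty,\label{eq:minus}\\
\Big|\int\langle\nabla\f,\nabla u\rangle+\frac{H(r)+H(s)}2\,\f\Big|&\leq C\beta_i\|\f\|_\infty .\label{eq:plus}
\end{align}
Here $q_i:=-\int_0^1H'(s+tv)\,dt=(N-1)\sn^{-2}(u)+o(1)$ uniformly on $U_i$.

First take $\f=\chi(u)v$ in \eqref{eq:minus}, with $\chi\in C_c^1((a,b))$ and $0\leq\chi\leq1$. By \eqref{eq:orth} the derivative of $\chi$ does not appear, so we may let $\chi\uparrow\mathbf 1_{(a,b)}$. As $\ve_i\beta_i/\sigma_i^2\to0$,
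\begin{equation}\label{eq:I1}
\int_{U_i}|\nabla w_i|^2=\int_{U_i}q_iw_i^2+o(1)\leq C .
\end{equation}
Next take $\f=\chi(u)$ in \eqref{eq:minus}. As $\beta_i/\sigma_i\leq C\sigma_i\to0$,
\begin{equation}\label{eq:I2}
\int_{U_i}\chi(u)\,q_iw_i\to0\qquad\text{for all }\chi\in C_c^1((a,b)).
\end{equation}
Finally take $\f=\chi(u)v^2$ in \eqref{eq:plus}, where $\chi\in C^1([a,b])$ vanishes at $a$ and $b$ and is extended by zero. We have $\int_{U_i}|\nabla v|^2w_i^2\leq\ve_i^2\int_{U_i}|\nabla w_i|^2\to0$, so \eqref{eq:orth} gives
\begin{equation}\label{eq:I3}
\int_{U_i}(\chi'+H\chi)(u)\,w_i^2\to0 .
\end{equation}

\smallskip
{\bf Step 3.} Passage to the limit.\\
Every $\phi\in C([a,b])$ with $\int_a^b\phi A=0$ has the form $\chi'+H\chi$ with $\chi$ as in \eqref{eq:I3}: take $\chi(\tau)=A(\tau)^{-1}\int_a^\tau\phi A$. Hence the images under $u$ of the probability measures $w_i^2\mathbf 1_{U_i}\,d{\rm Vol}$ converge to a multiple of $A(\tau)\,d\tau$ on $[a,b]$. In particular no mass accumulates at $a$ or $b$.

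Let $w\in W^{1,2}(U)$ be the limit given by Lemma \ref{lem:Rellich}. The last observation, \eqref{eq:I1} and Step 1 yield
$$
\int_Uw^2=1,\qquad\int_U|\nabla w|^2\leq\int_U\frac{N-1}{\sn^2(\tau)}\,w^2,\qquad\int_UwZ=0 .
$$
By \eqref{eq:I2}, $w$ has mean zero on almost every sphere centered at $o$. The first non-zero eigenvalue of the sphere of radius $\tau$ is $(N-1)\sn^{-2}(\tau)$, and its eigenfunctions are linear in $\xi$. The energy bound therefore forces $\partial_\tau w=0$ and $w=\langle e,\xi\rangle$ for some $e\in\R^N$. By \eqref{eq:c0} we get $e=0$, which contradicts $\int_Uw^2=1$.
\end{proof}

\section{Proof of the main results}\label{S:Proof}

\subsection{Proof of Theorem \ref{thm:Main}}
If the theorem fails, there is a sequence of counterexamples with $K_i\to K$, $\delta_i\to\delta\leq\delta_0$, $\eta_i\to\eta$ and $\min\{\eta,\delta\}=0$. Let $\theta_i$ be the corresponding constants and put $\delta_i'=\delta_i+1/i$. Since the failure of \eqref{eq:Main} is an open condition in $\theta$, we may increase $\eta_i$ slightly and assume that $\eta_i>0$.

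Suppose first that $\eta>0$. Then $\delta=0$ and $\theta_i\to1-\lambda\eta\geq0$. Fix $\theta\in(1-\lambda\eta,1-\eta)$. For large $i$, \eqref{eq:Main} also fails with this larger constant. Proposition \ref{prop:crit} gives $\theta$-critical sets in $B_{\delta_i'}(\bar x_i)$, and their radii $\rho_i$ tend to zero by Bishop's inequality. The set $\{s<\rho_i+1-\delta_i'\}$ contains $B_{1-2\delta_i'}(\bar x_i)$. By Bishop--Gromov and \eqref{eq:psi},
$$
(1-\eta_i)V(1-2\delta_i')\leq\theta\,V(\rho_i+1-\delta_i').
$$
In the limit $1-\eta\leq\theta$, a contradiction.

Suppose now that $\eta=0$. Proposition \ref{prop:crit} gives $\theta_i$-critical sets $E_i\subset B_{\delta_i'}(\bar x_i)$, and we are in the setting of Section \ref{Ss:comp}. Choose the radii there so that
\begin{equation}\label{eq:choice}
\lambda V(c-a)>V(1-\delta),
\end{equation}
and take $y_i$ from Proposition \ref{prop:L2}. We work in polar coordinates at $y_i$. Let $G=\{\xi:j(\xi,c')>0\}$. Rays with direction in $G$ are minimizing up to time $c'$. By \eqref{eq:massr} and \eqref{eq:mass},
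\begin{equation}\label{eq:G}
\int|j(\xi,\tau)-\mathbf 1_G(\xi)|\,d\xi\leq C\beta_i\qquad\text{for }\tau\leq c' .
\end{equation}
Fix $a<a'<b'<b$. For large $i$ the shell $\{a'\leq r\leq b'\}$ lies in $U_i$, so
$$
\int_{a'}^{b'}\int_Gv^2(\exp_{y_i}\tau\xi)\,A(\tau)\,d\xi\,d\tau\leq\int_{U_i}v^2+C\ve_i^2\beta_i=o(\beta_i).
$$
Hence there is $\tau_i\in[a',b']$ such that $p(\xi):=v(\exp_{y_i}\tau_i\xi)$ satisfies $\int_Gp^2\,d\xi=o(\beta_i)$. Also $|p|\leq\ve_i$ on $G$. Put $\bar p=\int_Gp\,d\xi$. Since $s$ is $1$-Lipschitz, along a ray with $\xi\in G$ we have
$$
s\geq\tau-p(\xi)\quad\text{for }\tau\leq\tau_i,\qquad s\leq\tau-p(\xi)\quad\text{for }\tau\geq\tau_i .
$$

By \eqref{eq:unif}, the sets $\{s<a\}$ and $B_a(y_i)$ differ only within the shell $\{|r-a|\leq\ve_i\}$. On the rays of $G$ in this shell, $s<a$ implies $\tau<a+p$. Similarly $\{s<c\}$ and $B_c(y_i)$ differ only within $\{|r-c|\leq\ve_i\}$, where $\tau<c+p$ implies $s<c$. By \eqref{eq:G}, replacing $j$ by $\mathbf 1_G$ in these shells costs at most $C\ve_i\beta_i$. Taylor's formula now gives
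\begin{align*}
|\{s<a\}|-|B_a(y_i)|&\leq\int_G\big(V(a+p)-V(a)\big)\,d\xi+C\ve_i\beta_i=A(a)\bar p+o(\beta_i),\\
|\{s<c\}|-|B_c(y_i)|&\geq\int_G\big(V(c+p)-V(c)\big)\,d\xi-C\ve_i\beta_i=A(c)\bar p+o(\beta_i).
\end{align*}
The first left hand side equals $D(y_i,a)-\psi(a)V(a)$, which is at least $-\beta_iV(a)$ by \eqref{eq:psi}. The second equals $D(y_i,c)-\beta_iV(c)$. Eliminating $\bar p$ and using \eqref{eq:logconc}, we obtain
$$
\beta_iV(c-a)\leq D(y_i,c)+o(\beta_i).
$$
On the other hand, Lemma \ref{lem:center} and the definition of $\theta_i$ give
$$
D(y_i,c)\leq\eta_iV(1)=\frac{1-\theta_i}{\lambda}V(1-\delta_i)\leq\frac{\beta_i}{\lambda}V(1-\delta_i).
$$
Dividing by $\beta_i$ and letting $i\to\infty$ contradicts \eqref{eq:choice}. \qed

\subsection{Proof of Corollary \ref{cor:CM}}
By taking $C$ large we may assume that $\eta+\ve$ is small. Then \eqref{eq:H} holds with constants $K-\ve$ and $\eta+C\ve$. Theorem \ref{thm:Main} with $\lambda=2$ gives $\Pe(E)\geq\theta\,\cI_{K-\ve}(|E|/\theta)$, where $1-\theta\leq C(\eta+\ve)$.

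By scaling,
$$
\cI_K(v)=N\omega_N^{1/N}v^{\frac{N-1}N}\,\Phi(Kv^{2/N}),
$$
where $\Phi$ depends only on $N$ and $\Phi(0)=1$. The function $\Phi$ is smooth and positive below the value of its argument which corresponds to the whole sphere. Smoothness at $0$ holds because $V(r)/r^N$ and $A(r)/r^{N-1}$ are analytic functions of $Kr^2$. Moreover $\Phi\geq1$ on $(-\infty,0]$, because $\sn^N(r)\geq N\int_0^r\sn^{N-1}$ when $K\leq0$.

For small $\eta+\ve$, Bishop's inequality gives $|E|/\theta\leq V(1)$. So all the arguments of $\Phi$ involved lie in a compact interval on which $\log\Phi$ is Lipschitz. Both \eqref{eq:Cor1} and \eqref{eq:Cor2} follow. \qed

\subsection{Proof of Theorem \ref{thm:Low}}
Suppose that the conclusion fails. It still fails after a slight increase of $\delta$, with $\theta$ changed accordingly. By Proposition \ref{prop:crit} we may thus assume that $B_\delta(\bar x)$ contains a $\theta$-critical set $E$ with radius $\rho$, where
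\begin{equation}\label{eq:lowD}
D(\bar x,1)\leq\eta V(1)=(1-\theta)V(1-\delta).
\end{equation}

{\bf The case $N=3$.} Let $r=\sfd(\bar x,\cdot)$ and $s=\rho+\sfd(E,\cdot)$, so that $r-s\leq\delta-\rho$. Let $\chi$ be smooth and non-increasing, equal to a constant $\chi_0$ near $(-\infty,\rho+\delta]$ and to $0$ near $[\rho+2-\delta,\infty)$. Consider the function of two variables
$$
F(r,s):=\frac{\chi(r+s)}{4\pi}\,(\ct r+\ct s)=\frac{\chi(r+s)\sn(r+s)}{4\pi\sn r\,\sn s}.
$$
For any $\phi$ we have $(\partial_r^2+2\ct r\,\partial_r)(\phi/\sn)=(\phi''+k\phi)/\sn$. Hence $F$ solves the wave equation
\begin{equation}\label{eq:wave}
F_{rr}+H(r)F_r=F_{ss}+H(s)F_s .
\end{equation}
Define on $M$
\begin{align*}
\f_1&:=-A(r)F_r=\chi(r+s)-\chi'(r+s)\sn(r+s)\frac{\sn r}{\sn s},\\
\f_2&:=-A(s)F_s=\chi(r+s)-\chi'(r+s)\sn(r+s)\frac{\sn s}{\sn r}.
\end{align*}
These functions are non-negative, Lipschitz and compactly supported in $\cO$. They equal $\chi_0$ near $E\cup\{\bar x\}$, where $r+s<\rho+\delta$. By \eqref{eq:wave}, almost everywhere outside $E$,
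$$
\frac{\langle\nabla\f_1,\nabla r\rangle}{A(r)}=-F_{rr}-H(r)F_r-F_{rs}\langle\nabla r,\nabla s\rangle=\frac{\langle\nabla\f_2,\nabla s\rangle}{A(s)} .
$$
Comparing \eqref{eq:IBPr} with \eqref{eq:IBPs} we find
\begin{equation}\label{eq:exact}
\chi_0\Big(1-\frac{\Pe(E)}{A(\rho)}\Big)=\int\f_1\,d\nu_r-\int\f_2\,d\nu_s\leq\int\f_1\,d\nu_r .
\end{equation}

We now choose $\chi$. For $t\in[0,1-\delta]$ write $\ell=1-\delta-t$, $p=\ct(\delta+t)$, $q=\ct(\rho+t)$, and set
$$
X(t):=V(\ell)+\frac{A(\ell)}{p+q}.
$$
Then $X(0)>V(1-\delta)$ and $X(1-\delta)=0$. Using $-\ct'=\sn^{-2}=\ct^2+k$ and $k\leq0$, we compute
$$
X'=-\frac{A'(\ell)}{p+q}-\frac{2A(\ell)(pq-k)}{(p+q)^2}\leq0,
$$
and then
\begin{equation}\label{eq:X}
X-\frac{X'}2\sn^2(\delta+t)(p+q)=V(\ell)+\sn^2(\delta+t)\Big(\frac{A'(\ell)}2+pA(\ell)\Big)=V(1)-V(\delta+t).
\end{equation}
To check the last equality, regard the middle expression as a function of $\ell$ with $t$ fixed. It vanishes at $\ell=0$, and its derivative is $A(\delta+t+\ell)$ by the addition formula for $\sn$.

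Take $\zeta\in C_c^\infty((0,1-\delta))$ with $0\leq\zeta\leq1$, and define $\chi(\rho+\delta+2t):=-\int_t^\infty\zeta X'$. If $\zeta$ is close enough to $1$, then $\chi_0>V(1-\delta)$. We claim that
$$
\f_1\leq V(1)-V(r)\qquad\text{on }B_1(\bar x).
$$
Consider a point where $r+s=\rho+\delta+2t$, so that $r\leq\delta+t$ and $s\geq\rho+t$. If $t\in[0,1-\delta]$, then $\f_1$ is at most the left hand side of \eqref{eq:X}, because $\sn$ is increasing. If $t<0$, then $\f_1=\chi_0\leq X(0)\leq V(1)-V(\delta)$. If $t>1-\delta$, then $\f_1=0$. The claim follows in each case.

By \eqref{eq:Dnu}, the right hand side of \eqref{eq:exact} is therefore at most $D(\bar x,1)$. The left hand side is strictly larger than $(1-\theta)V(1-\delta)$. This contradicts \eqref{eq:lowD}.

\smallskip
{\bf The case $N=2$.} Let $K_g\geq K$ be the Gauss curvature and write $B_\tau=B_\tau(\bar x)$. We use the Fiala--Hartman theorem \cite{Fi,Ha}; see also \cite[Chapter 4]{SST}. It says that, for almost every $\tau$, the set $\overline{B_\tau}$ is a surface with piecewise smooth boundary, and that
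$$
\frac{d^2}{d\tau^2}|B_\tau|\leq2\pi\chi(\overline{B_\tau})-\int_{B_\tau}K_g
$$
in the sense of distributions, where $\chi$ now denotes the Euler characteristic. Thus $D=D(\bar x,\cdot)$ satisfies
$$
D''+KD\geq e(\tau):=2\pi\big(1-\chi(\overline{B_\tau})\big)+\int_{B_\tau}(K_g-K).
$$
We have $e(\tau)\geq0$ if $\overline{B_\tau}$ is a disc, and $e(\tau)\geq2\pi$ otherwise. For a closed surface the latter follows from Gauss--Bonnet and $K\leq0$. Now
$$
D(1)\geq\int_0^1\sn(1-\tau)e(\tau)\,d\tau,\qquad2\pi\int_\delta^1\sn(1-\tau)\,d\tau=V(1-\delta).
$$
By \eqref{eq:lowD} there is $\tau\in(\delta,1)$ with $e(\tau)\leq2\pi(1-\theta)<2\pi$. For this radius $\overline{B_\tau}$ is a disc, and $\int_{B_\tau}(K_g-K)\leq2\pi(1-\theta)$.

Let $E'\supset E$ be the union of the discs in $B_\tau$ bounded by the components of $\partial E$. Applying Gauss--Bonnet to $E'$, and using $K\leq0<H(\rho)$, we get
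$$
2\pi\leq2\pi(1-\theta)+K|E|+H(\rho)\Pe(E)<2\pi(1-\theta)+\theta\big(KV(\rho)+A'(\rho)\big)=2\pi,
$$
a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:Sharp}}
The upper bound is Theorem \ref{thm:Main} with $\lambda\downarrow1$. The lower bounds come from three examples.

\smallskip
{\bf Cones.} Consider $dr^2+f(r)^2g_{\mathbb S^{N-1}}$, where $f$ is smooth and concave, $f(r)=r$ near $0$, and $f'=(1-\eta)^{1/(N-1)}$ for $r\geq r_0$. This metric satisfies \eqref{eq:H} at its pole, and $\theta(B_\delta(\bar x))\to1-\eta$ as $r_0\to0$. Hence $C_N(\delta)\geq1$.

The other two examples are conformal changes $g=e^{-2\sigma\phi}g_0$ of the euclidean metric, with $\bar x=0$ and $\sigma\downarrow0$. For them
\begin{equation}\label{eq:confRic}
\Ric_g\geq\sigma\Big((N-2)\nabla^2\phi+\big(\Delta\phi-(N-2)\sigma|\nabla\phi|^2\big)g_0\Big).
\end{equation}
If $E$ is a euclidean ball and $\phi_{\partial E}$, $\phi_E$ denote euclidean averages, then
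\begin{equation}\label{eq:confIso}
1-\theta(E)=N(N-1)\,\sigma\,(\phi_{\partial E}-\phi_E)+O(\sigma^2).
\end{equation}

\smallskip
{\bf An off-center cone point for $N=2$.} Let $|z_0|<\delta$, and let $E\Subset\{|z|<\delta\}$ be a disc centered at $z_0$. Let $\phi$ be a mollification of $\log|z-z_0|$. The curvature measure of $g$ is $\sigma\Delta\phi\,dz\geq0$. For small $\sigma$ the ball $B_1(\bar x)$ contains no cut point, and Gauss--Bonnet gives
$$
D(\bar x,1)=\frac\sigma2\int_{|z|<1}(1-|z|)^2\Delta\phi\,dz+o(\sigma).
$$
Put $\eta=D(\bar x,1)/\pi$. Let first $\sigma$ and then the mollification parameter tend to zero. We get $\eta/\sigma\to(1-|z_0|)^2$, while $(1-\theta(E))/\sigma\to1$ by \eqref{eq:confIso}. Letting $|z_0|\uparrow\delta$ gives $C_2(\delta)\geq(1-\delta)^{-2}$.

\smallskip
{\bf Curvature concentrated near the boundary.} By the first example we may assume that $t:=1-\delta\leq1/2$. On the half-space $\{w=(w',w_N):w_N<1\}$ let $q=w_N+3-|w'|^2$. Define $\phi_0=e^{-\Lambda/q}$ where $q>0$, and $\phi_0=0$ elsewhere. This function is smooth and has bounded support. Where $q>0$,
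$$
\nabla^2\phi_0=\Lambda q^{-4}\phi_0\big((\Lambda-2q)\,dq\otimes dq+q^2\nabla^2q\big),
$$
and we have $q<4$, $|\nabla q|\geq1$ and $\nabla^2q\geq-2g_0$. So for a large $\Lambda=\Lambda(N)$ we have $\Delta\phi_0>0$ on $\{q>0\}$, and
$$
(N-2)\nabla^2\phi_0+(\Delta\phi_0)g_0\geq\tfrac12\Lambda^2q^{-4}\phi_0|\nabla q|^2g_0\geq\tfrac12|\nabla\phi_0|^2g_0 .
$$

Take $M=\{z_N<1+t\}$ and $\phi(z)=\phi_0((z-e_N)/t)$. For small $\sigma$, \eqref{eq:confRic} gives $\Ric_g\geq0$, and $B_1(\bar x)\subset\{|z|<e^\sigma\}\Subset M$. Since $g\leq g_0$, each ball $B_R(\bar x)$ with $R\leq1$ contains $\{|z|<R\}$. In particular $D(\bar x,1)\leq N\sigma\int\phi\,dz$, so \eqref{eq:H} holds with $\eta=C(N)\sigma t^N$.

Let $E\subset B_\delta(\bar x)$ be the euclidean ball with center $(1-2t)e_N$ and radius $t/2$. The function $\phi$ is strictly subharmonic on $E$. By scaling, $\phi_{\partial E}-\phi_E$ is a positive constant depending only on $N$. By \eqref{eq:confIso} we conclude that $C_N(\delta)\geq c_Nt^{-N}$. \qed

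\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo, L. Mazzieri, \emph{Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature}, Invent. Math. 222 (2020).

\bibitem{APPS} G. Antonelli, E. Pasqualetto, M. Pozzetta, D. Semola, \emph{Asymptotic isoperimetry on non collapsed spaces with lower Ricci bounds}, arXiv:2208.03739.

\bibitem{BK} Z. M. Balogh, A. Krist\'aly, \emph{Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature}, arXiv:2012.11862.

\bibitem{Br} S. Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 76 (2023).

\bibitem{CM} F. Cavalletti, A. Mondino, \emph{Almost euclidean isoperimetric inequalities in spaces satisfying local Ricci curvature lower bounds}, arXiv:1703.02119.

\bibitem{CC1} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

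\bibitem{CC2} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem{CJN} J. Cheeger, W. Jiang, A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021).

\bibitem{CL} M. Cicalese, G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012).

\bibitem{Co} T. H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997).

\bibitem{Fi} F. Fiala, \emph{Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive}, Comment. Math. Helv. 13 (1941).

\bibitem{Fu} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989).

\bibitem{Gr} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

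\bibitem{Ha} P. Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964).

\bibitem{HK} E. Heintze, H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{Kl} B. Kleiner, \emph{An isoperimetric comparison theorem}, Invent. Math. 108 (1992).

\bibitem{KS} N. Korevaar, R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).

\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Mo} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{NV} F. Nobili, I. Y. Violo, \emph{Rigidity and almost rigidity of Sobolev inequalities on compact spaces with lower Ricci curvature bounds}, arXiv:2108.02135.

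\bibitem{Pe} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{SST} K. Shiohama, T. Shioya, M. Tanaka, \emph{The geometry of total curvature on complete open surfaces}, Cambridge University Press, 2003.

\bibitem{Xu} G. Xu, \emph{Integral of scalar curvature under volume non-collapse}, arXiv:2612.20365.

\end{thebibliography}

\end{document}
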